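\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\dv{\operatorname{div}}
\newcommand\fe{\mathfrak e}
\newcommand\fj{\mathfrak j}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\bE{\mathbf E}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large Scattering below the Ground State for the Radial Klein-Gordon-Zakharov Model in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time behavior of large radial solutions to the scalar Klein-Gordon-Zakharov equations in $\RR^{1+2}$, with equal propagation speeds, at all energies below that of the ground state $Q$. If the Klein-Gordon component starts with $L^2$ norm less than that of $Q$, the solution is global, is uniformly bounded at the $H^2$ level, and scatters. Otherwise it blows up in finite time. The data lie in unweighted Sobolev spaces, and the energy threshold is optimal. At bounded frequencies, a normal form built from the conserved densities reduces the system to the cubic Klein-Gordon equation. At high frequencies, we use a higher order conservation law of sine-Gordon type, which is coercive because the ground state energy does not exceed $2\pi$.
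\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and motivations}

The basic questions for a coupled wave and Klein-Gordon system are whether its solutions are global and whether they become free as time grows. For small localized data these questions are usually studied with the vector fields of Klainerman \cite{Klainerman} or the normal forms of Shatah \cite{Shatah}. Much less is known for large data, especially in dimension two, where linear solutions decay slowly.

The Klein-Gordon-Zakharov equations describe Langmuir waves interacting with ion sound waves in a plasma. In $\RR^{1+3}$, small global solutions were constructed by Ozawa, Tsutaya and Tsutsumi \cite{OTT}, and Cai, Dong, Li and Zhao \cite{CDLZ} allowed a large wave component. For radial data and two \emph{different} propagation speeds, Guo, Nakanishi and Wang proved small energy scattering \cite{GNW1}, and then the dichotomy between scattering and blow-up below the ground state \cite{GNW2}. For the related Zakharov system in dimension four, see Candy and Nakanishi \cite{CN}.

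In $\RR^{1+2}$, Guo and Yuan \cite{GY} obtained global smooth solutions. Dong \cite{Dong} proved sharp pointwise decay for small compactly supported data, and further results are due to Duan and Ma \cite{DuanMa} and to Dong and Ma \cite{DongMa}. Dong, Guo and Li \cite{DGL} classified the scattering behavior of small, smooth and localized solutions. They also raised the problem of scattering at low regularity, and proposed data in $H^2\times H^1$ for the Klein-Gordon component and in $H^1\times L^2$ for the wave component as a first case. As far as we know, all earlier scattering results for this model in the plane assume a small Klein-Gordon component and weighted data. We prove here a planar counterpart of \cite{GNW2}, for equal speeds, with neither assumption.

\paragraph{Model problem and main difficulties}

With $\Box=-\del_t^2+\Delta$, the equations are
\begin{equation}\label{eq:KGZ}
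-\Box E+E=-nE,\qquad -\Box n=\Delta(E^2)\qquad\text{in }\RR^{1+2}.
\end{equation}
As in \cite{GNW2}, both unknowns are real valued. For the vector model of \cite{Dong} this is the case of a field with a fixed direction. The initial data are
\begin{equation}\label{eq:data}
\begin{gathered}
(E,\del_tE,n,\del_tn)(0)=(E_0,E_1,\dv\psi_0,\Delta\chi_0),\\
(E_0,E_1,\psi_0,\chi_0)\in H^2\times H^1\times H^2\times H^2.
\end{gathered}
\end{equation}
Here $E_0,E_1,\chi_0$ are radial functions and $\psi_0$ is a radial vector field. Equivalently, the wave data are radial and belong to $(H^1\cap\dot H^{-1})\times(L^2\cap\dot H^{-2})$. This includes the radial wave data of the form used in \cite{Dong}. The conserved energy is
\[
H=\int\frac{E_t^2+|\nabla E|^2+E^2}{2}+\frac{n^2+\big||\nabla|^{-1}n_t\big|^2}{4}+\frac{nE^2}{2}\,dx .
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and write $\|\cdot\|$ for the $L^2(\RR^2)$ norm. The ground state $(E,n)=(Q,-Q^2)$ is a static solution with energy $\frac12\|Q\|^2$.

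There are three main difficulties. First, $n$ decays at best like $t^{-1/2}$, and no vector field estimates are available for our data. Second, the effective nonlinearity at low frequency is focusing and cubic, hence mass-critical, and a localized virial identity leaves errors of the same size as the norms to be controlled. Third, because the speeds are equal, the high frequencies of $E$ travel together with $n$, and the normal form loses derivatives. The energy bound by itself does not prevent a thin expanding shell from carrying energy to ever higher frequencies.

\paragraph{Main theorems}

\begin{theorem}\label{thm:main}
Consider \eqref{eq:KGZ} with radial data \eqref{eq:data}, and assume
\begin{equation}\label{eq:below}
H<\tfrac12\|Q\|^2,\qquad \|E_0\|<\|Q\|.
\end{equation}
Then the solution is global, and
\begin{equation}\label{eq:H2}
\sup_{t\in\RR}\Big(\|(E,E_t)\|_{H^2\times H^1}+\big\|(n,|\nabla|^{-1}n_t)\big\|_{H^1}\Big)<\infty .
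\end{equation}
Moreover, there are solutions of $-\Box E^\pm+E^\pm=0$ and $\Box n^\pm=0$ such that, for every $0\le s<1$,
\[
\big\|(E-E^\pm,E_t-E^\pm_t)\big\|_{H^{1+s}\times H^s}
+\big\|(n-n^\pm,|\nabla|^{-1}(n_t-n_t^\pm))\big\|_{H^s}\longrightarrow0
\]
as $t\to\pm\infty$.
\end{theorem}

The other side of the dichotomy follows from the classical argument of Payne and Sattinger \cite{PS}, as in dimension three \cite{GNW2}. We include it for completeness.

\begin{theorem}\label{thm:blowup}
If $H<\frac12\|Q\|^2$ and $\|E_0\|\ge\|Q\|$, the solution of \eqref{eq:KGZ}--\eqref{eq:data} blows up in finite time in both time directions.
\end{theorem}

The ground state neither scatters nor blows up, so the energy threshold cannot be improved. We do not claim a pointwise rate of decay in this unweighted class.

The proof of Theorem \ref{thm:main} has two parts. The first starts from the observation that $n+\fe$, where $\fe$ is the energy density, is much closer to a free wave than $n$ is. An explicit normal form removes this wave from the first equation and leaves
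\[
-\Box E+E=\tfrac23E^3+\text{errors}.
\]
The errors are controlled by a single Morawetz integral $J$. The theorem of Killip, Stovall and Visan \cite{KSV} then bounds the critical spacetime integrals of $E$ \emph{linearly} in $J$. Finally, virial identities bound $J$ by a constant plus a small multiple of itself. Normal forms and virial identities are also the tools of \cite{GNW2}, and a different correction of $n$ appears in \cite{DGL}. For direct virial-Morawetz proofs of scattering above the mass-critical power, see \cite{DM,GS}.

The second part is the bound \eqref{eq:H2}. For outgoing waves far from the origin, the vector $V\approx(1+n,\sqrt2\,E_t)$ rotates along light rays. The model for this motion is the integrable system of Konno and Oono \cite{KO}, a form of the sine-Gordon equation. It has a conserved density $|V|^{-3}|V_r|^2$; compare the use of such conservation laws for the short-pulse equation in \cite{PeSa}. We extend this law to \eqref{eq:KGZ}, and absorb the errors with a ghost weight in the spirit of Alinhac \cite{Alinhac}. For this, $V$ must stay away from zero. The energy flux through light cones gives, asymptotically,
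\[
|V-(1,0)|^2\le H/(2\pi),
\]
and the right side is less than one at every energy below the ground state.

\subsection*{Outline}

Section \ref{sec:pre} contains the conservation laws and the linear estimates. The normal form is constructed in Section \ref{sec:NF}, and the Morawetz estimates are proved in Section \ref{sec:Mor}. In Section \ref{sec:H2} we establish \eqref{eq:H2} and finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:blowup} is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conservation laws}

We write $r=|x|$ and $\jp r=(1+r^2)^{1/2}$. A radial vector field is identified with its radial component, so that $\dv\psi=\psi_r+\psi/r$. Integrals with no measure displayed are taken with respect to $dx$ or $dx\,dt$. Sums over radii are dyadic, and $r\sim R$ means $R\le r\le2R$. We often use the radial Sobolev and Hardy inequalities
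\begin{equation}\label{eq:rad}
r|f(r)|^2\lesssim\|f\|_{L^2(|x|\ge r)}\|f_r\|_{L^2(|x|\ge r)},\qquad
\|\psi/r\|_{L^2(r\le R)}\lesssim\|\dv\psi\|_{L^2(r\le R)} .
\end{equation}

We write the wave equation as
\[
\psi_t=\nabla\chi,\qquad\chi_t=n+E^2,\qquad n=\dv\psi,\qquad w:=\chi_r .
\]
Thus $n_t=\dv w$ and $w_t=(n+E^2)_r$. By the energy method, the system for $(E,E_t,\psi,\chi)$ is locally well-posed in the space \eqref{eq:data}, and higher regularity persists. Set
\[
\bE=(E,E_t),\qquad\kappa^2=E_r^2+n^2+w^2,\qquad\omega^2=E^2+E_t^2+E_r^2,\qquad\Omega^2=\omega^2+n^2+w^2 .
\]
The energy density, energy flux, momentum and stress are
\begin{align*}
\fe&=\tfrac12\omega^2-\tfrac14E^4+\tfrac14\big((n+E^2)^2+w^2\big),&
\fj&=-E_tE_r-\tfrac12(n+E^2)w,\\
\fp&=-E_tE_r-\tfrac12nw,&
\fs&=\fe-E^2-\tfrac12nE^2 .
\end{align*}
We have $H=\int\fe$, and differentiation gives
\begin{gather}
\fe_t+\dv\fj=0,\qquad\fp_t+\fs_r+r^{-1}\big(E_r^2+\tfrac12w^2\big)=0,\label{eq:cons}\\
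(EE_t)_t-\dv(EE_r)=E_t^2-E_r^2-E^2-nE^2 .\label{eq:lag}
\end{gather}
The sharp Gagliardo-Nirenberg inequality \cite{Weinstein} is
\begin{equation}\label{eq:GN}
\|f\|_{L^4}^4\le2\|Q\|^{-2}\|f\|^2\|\nabla f\|^2 .
\end{equation}
Taking $f=e^{-r^2/2}$ gives $\|Q\|^2\le4\pi$. Hence \eqref{eq:below} implies
\begin{equation}\label{eq:2pi}
H<2\pi .
\end{equation}

We assume \eqref{eq:below} until the appendix. Up to the end of Section \ref{sec:Mor}, constants depend only on an upper bound for the norm of the data and a lower bound for $\frac12\|Q\|^2-H$.

\begin{lemma}\label{lem:global}
The solution is global, $\|\Omega(t)\|\lesssim1$, and $\|E(t)\|^2\le\mu\|Q\|^2$ with $\mu=2H/\|Q\|^2<1$. The local energy $b_R(t)=\int_{r\le R}\Omega^2$ satisfies, for $R\ge1$,
\begin{equation}\label{eq:bR}
b_R(t)^2\lesssim_R\int_{t-1}^{t+2}\int_{r\le R+2}(\kappa^2+E^4).
\end{equation}
\end{lemma}

\begin{proof}
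By \eqref{eq:GN},
\begin{equation}\label{eq:coerc}
2H\ge\|E_t\|^2+\|E\|^2+\Big(1-\frac{\|E\|^2}{\|Q\|^2}\Big)\|\nabla E\|^2+\tfrac12\|n+E^2\|^2+\tfrac12\|w\|^2 .
\end{equation}
So $\|E(t)\|$ never equals $\|Q\|$, and the two uniform bounds follow. If $y(t)$ is the norm of the solution in the space \eqref{eq:data}, then
\[
|y'|\lesssim\|nE\|_{H^1}+\|E^2\|_{H^2}\lesssim(1+\|E\|_{L^\infty})y\lesssim y\log^{1/2}(2+y)
\]
by the Brezis-Gallouet inequality \cite{BG}. Thus the solution is global.

Note that $\fe+E^4\simeq\Omega^2+E^4$. If $\zeta$ is a cutoff between the radii $R$ and $R+1$, then \eqref{eq:cons} and the Sobolev inequality give $|\frac d{dt}\int\zeta(\fe+E^4)|\lesssim_R b_{R+1}$. Hence $b_R(t)\lesssim_R\int_t^{t+1}b_{R+1}$. Testing \eqref{eq:lag} with the square of a spacetime cutoff, we bound this by $\int_{t-1}^{t+2}\int_{r\le R+2}(E^2+\kappa^2+E^4)$. Squaring gives \eqref{eq:bR}.
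\end{proof}

\subsection{Linear estimates and the cubic equation}

Let $\|h\|_Y=\|\jp r^{-1/2}h\|_{L^1(\RR^2)}$, and let $J_0,J_1$ be the Bessel functions.

\begin{lemma}\label{lem:KG}
Let $U=(U_0,U_1)$ be a radial solution on $[t_0,t_1)$ of
\[
\del_tU_0=U_1+F_0,\qquad\del_tU_1+(1-\Delta)U_0=F_1,
\]
where $(F_0,F_1)=F'+F''$ with $F',F''$ radial. Then
\begin{multline*}
\|U\|_{L^\infty_tL^2_x}+\|U\|_{L^4_{t,x}}+\|\jp r^{1/2}U\|_{L^4_tL^\infty_x}+\|U\|_{L^\infty_xL^2_t}\\
\lesssim\|U(t_0)\|_{H^4}+\|(1-\Delta)^4F'\|_{L^{4/3}_tY}+\|(1-\Delta)^4F''\|_{L^{4/3}_{t,x}} .
\end{multline*}
If $t_1=\infty$ and the right side is finite, $U$ scatters in $H^1\times L^2$. If $F_0=0$, we also have
\begin{equation}\label{eq:Str}
\|U_0\|_{L^\infty_tL^2_x}+\|U_0\|_{L^4_{t,x}}\lesssim\|U(t_0)\|_{H^1\times L^2}+\|F_1\|_{L^{4/3}_{t,x}} .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:Str} is the usual Strichartz estimate; see \cite{KSV}. We claim that the four norms of
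\[
e^{it\jp\nabla}f=\int_0^\infty e^{it\jp k}J_0(kr)\hat f(k)\,k\,dk
\]
are $O(\|f\|_{H^3})$. The first two, and the unweighted $L^4_tL^\infty_x$ norm, are controlled by the Strichartz and Sobolev inequalities. The last is controlled by Plancherel's theorem in $t$, since $|J_0|\le1$. For the weight $r^{1/2}$, the $TT^*$ kernel is
\[
\int_0^\infty e^{it\jp k}(kr)^{1/2}J_0(kr)\,(kr')^{1/2}J_0(kr')\,\jp k^{-6}\,dk .
\]
We have $z^{1/2}J_0(z)=\operatorname{Re}(e^{iz}\alpha(z))$ with $\alpha$ of bounded variation on $(0,\infty)$. By van der Corput's lemma, the region $\jp k\sim K$ contributes $O(|t|^{-1/2}K^{3/2-6})$, uniformly in $r,r'$. The Hardy-Littlewood-Sobolev inequality proves the claim. The remaining statements follow by duality and the Christ-Kiselev lemma \cite{CK}, which applies because $4/3<2$. For the last norm it is applied at each fixed $x$.
\end{proof}

For the wave component we use
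\[
\varpi=r^{-1/2}\jp r^{-5/6},\qquad\|f\|_*=\int_0^\infty r^{1/2}\|f(\cdot,r)\|_{L^2(0,T)}\,dr .
\]

\begin{lemma}\label{lem:wave}
Let $(X,\Psi)$ be a radial solution on $[0,T)$ of
\begin{equation}\label{eq:acoustic}
X_t=\dv\Psi+f_1,\qquad\Psi_t=X_r+f_2,
\end{equation}
with $(f_1,f_2)=f'+f''$. Then
\[
\|\varpi^{1/2}(X,\Psi)\|_{L^2_{t,x}}\lesssim\|(X,\Psi)(0)\|_{L^2+\dot H^{1/12}}+\|f'\|_*+\|f''\|_{L^1_t\dot H^{1/12}} .
\]
If $T=\infty$ and the right side is finite, $(X,\Psi)$ scatters in $L^2+\dot H^{1/12}$.
\end{lemma}

\begin{proof}
Let $s\in\{0,1/12\}$. Since $J_0(z)^2+J_1(z)^2\lesssim z^{2s-1}$, Plancherel's theorem in $t$ shows that free solutions satisfy
\[
\|(X,\Psi)(\cdot,r)\|_{L^2_t}\lesssim r^{s-1/2}\|(X,\Psi)(0)\|_{\dot H^s}.
\]
As $\int_0^\infty\varpi r^{2s}dr<\infty$, this handles the data and $f''$.

For $f'$, take the Fourier-Laplace transform in time, with dual variable $k$ in the upper half plane. Up to constants, the entries of the Green matrix with respect to $r'dr'$ are $kJ_i(kr_<)H^{(1)}_l(kr_>)$ with $i,l\in\{0,1\}$. Here $H^{(1)}_l$ is the Hankel function, and $r_<,r_>$ are the smaller and the larger of $r,r'$. The bounds
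\[
|J_i(z)|\lesssim(1+|z|)^{-1/2}e^{\operatorname{Im}z},\qquad
|H_l^{(1)}(z)|\lesssim(|z|^{-1/2}+|z|^{-1})e^{-\operatorname{Im}z}
\]
show that the entries are $O((rr')^{-1/2})$. So $f'$ contributes $O(r^{-1/2}\|f'\|_*)$ in $L^2_t$. Scattering follows from the dual of the free estimate with $s=0$, applied to the tails of the Duhamel integral.
\end{proof}

The next statement is contained in the main theorem of \cite{KSV}. The hypothesis on the cubic Schr\"odinger equation made there was proved in \cite{KTV} for radial data and in \cite{Dodson} in general.

\begin{theorem}[Killip, Stovall and Visan]\label{thm:KSV}
For each $H_0<\frac12\|Q\|^2$ there is $C(H_0)$ with the following property. Every real radial solution of $-\Box v+v=v^3$ in $\RR^{1+2}$ with
\[
\|v(0)\|<\|Q\|,\qquad\int\tfrac12(v_t^2+|\nabla v|^2+v^2)-\tfrac14v^4\le H_0
\]
is global, and $\|v\|_{L^4(\RR^{1+2})}\le C(H_0)$.
\end{theorem}

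\section{Reduction to the cubic Klein-Gordon equation}\label{sec:NF}

\subsection{The normal form}

Fix a smooth nondecreasing function $\vartheta(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Define
\[
X=\chi+\vartheta\int_r^\infty\fp\,d\rho,\qquad
\Psi=\psi+\frac\vartheta r\int_0^r\fe\,\rho\,d\rho,\qquad
N=\int_r^\infty\big(E_r^2+\tfrac12w^2\big)\frac{d\rho}\rho .
\]
By \eqref{eq:cons}, the pair $(X,\Psi)$ solves \eqref{eq:acoustic} with
\begin{equation}\label{eq:f}
\begin{aligned}
f_1&=-\tfrac12\vartheta nE^2-\vartheta N+(1-\vartheta)E^2-\frac{\vartheta'}r\int_0^r\fe\,\rho\,d\rho,\\
f_2&=\tfrac12\vartheta wE^2-\vartheta'\int_r^\infty\fp\,d\rho .
\end{aligned}
\end{equation}
The source $E^2$ in the equation for $\chi$ has thus disappeared for $r\ge2$. With $b=b_5$, set
\begin{equation}\label{eq:d}
d_0(t)=b(t)^2+\int\jp r^{-4/3}\kappa^2,\qquad d(t)=d_0(t)+\int\varpi(X^2+\Psi^2).
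\end{equation}
Then $d_0\lesssim1$. For $r\ge1$ and $0\le\tau\le1$ we have
\begin{equation}\label{eq:basic}
|E|\lesssim\min\big(r^{-1/2},r^{-1/6}d_0^{1/4}\big),\qquad
\int\jp r^{-4\tau/3}\kappa^2\lesssim d_0^\tau,\qquad\|E\|_{L^4}^4\lesssim d_0^{1/2} .
\end{equation}
These follow from $E^2\le2\int_r^\infty|EE_r|\,d\rho$ and H\"older's inequality.

Let $A=XE_t+\Psi E_r$ and $B=XE_r+\Psi E_t$. The new unknown $\widetilde\bE=(\widetilde E_0,\widetilde E_1)$ is
\[
\widetilde E_0=E-\tfrac12A-\tfrac1{12}\vartheta E^3,\qquad
\widetilde E_1=E_t+\tfrac12XE-\tfrac12\dv B-\tfrac1{12}\vartheta(E^3)_t .
\]

\begin{lemma}\label{lem:NF}
We have
\begin{equation}\label{eq:NF}
\del_t\widetilde E_0=\widetilde E_1+h_0,\qquad
\del_t\widetilde E_1+(1-\Delta)\widetilde E_0=\tfrac23E^3+h_1+\dv h_2,
\end{equation}
with $\|h_i(t)\|_Y\lesssim d(t)^{3/4}$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
From \eqref{eq:KGZ} and \eqref{eq:acoustic},
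\begin{align*}
A_t-\dv B+XE&=f_1E_t+f_2E_r-XnE,\\
B_t-A_r&=f_1E_r+f_2E_t+2\Psi E_r/r-\Psi(1+n)E,\\
(-\Box+1)E^3&=-2E^3-3nE^3+6E(E_t^2-E_r^2).
\end{align*}
Without the cubic correction, the right side of the second equation in \eqref{eq:NF} would therefore be $(\dv\Psi-n)E+\frac12f_1E+\dv h_2$. Including it, we obtain \eqref{eq:NF} with
\begin{align*}
h_0&=-\tfrac12(f_1E_t+f_2E_r-XnE),\\
h_1&=\vartheta E\big(E_r^2+\tfrac14(n^2+w^2)+\tfrac34nE^2\big)+\tfrac12f_1E
+\frac{\vartheta'E}r\int_0^r\fe\,\rho\,d\rho\\
&\qquad-\tfrac23(1-\vartheta)E^3+\tfrac1{12}[\Delta,\vartheta]E^3,\\
h_2&=-\tfrac12(f_1E_r+f_2E_t+2\Psi E_r/r-\Psi nE).
\end{align*}

The terms of \eqref{eq:f} containing $1-\vartheta$ or $\vartheta'$ are supported in $r\le2$ and are $O(d_0^{1/2})$ in $L^2$. Indeed,
\[
\int_{r\le2}|\fe|\lesssim b,\qquad\int_1^\infty|\fp|\,d\rho\lesssim\int_{r\ge1}\kappa\Omega/r\lesssim d_0^{1/2}.
\]
After multiplication by $\omega$ they contribute $O(d_0^{1/2}b^{1/2})=O(d_0^{3/4})$. The last three terms of $h_1$ contribute $O(b^{3/2})$. For the other terms of \eqref{eq:f}, Minkowski's inequality and \eqref{eq:basic} give
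\[
\|r^{-1/2}\vartheta\kappa E^2\|+\|r^{-1/2}\vartheta N\|\lesssim d_0 .
\]

On $r\ge1$, the $Y$ norms of the remaining terms are bounded by the integrals of
\[
r^{-1}\kappa^2,\qquad r^{-1/2}\kappa E^2,\qquad r^{-1}(|X|+|\Psi|)\kappa .
\]
By \eqref{eq:basic} these are $O(d_0^{3/4})$, $O(d_0^{1/2}d_0^{1/4})$ and $O(d^{1/2}d_0^{1/4})$. On $r\le1$ we have $\Psi=\psi$ and $|E|\lesssim r^{-1/4}$. There $\Psi E_r/r$ contributes $O(d_0)$ by \eqref{eq:rad}, and $(|X|+|\Psi|)|nE|$ contributes $O(d^{1/2}b^{1/2})$.
\end{proof}

Fix a nonnegative radial $\phi\in C_c^\infty(\{r<1\})$ of integral one. For $\lambda\ge1$, let $P_\lambda$ be convolution with $\lambda^2\phi(\lambda x)$, and let $P=P_1$. By Poincar\'e's inequality, the $L^2$ norm of $(1-P)E$ on a set is controlled by that of $E_r$ on its unit neighborhood.

\begin{lemma}\label{lem:z}
Let $z^\lambda=P_\lambda(\widetilde\bE-\bE)$. Then
\begin{equation}\label{eq:z}
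|z^\lambda|\lesssim\lambda^C\jp r^{-1/3}d^{1/2},\qquad\text{and}\qquad
\|z^\lambda\|_{H^4}\lesssim\lambda^Cd^{1/4}\quad\text{if }d\le1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:cube}
\|E^3-(PE)^3\|_Y+\big\|(1-\Delta)^4\big(P(E^3)-(PE)^3\big)\big\|_Y\lesssim d^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
If $|h|$ is radial, its integral over a unit ball at distance $r$ from the origin is $O(\jp r^{-1})$ times its integral over the corresponding annulus. Hence
\[
\|\jp r^{1/3}\del^\alpha P_\lambda h\|_{L^\infty}\lesssim\lambda^C\|\jp r^{-2/3}h\|_{L^1},\qquad
\|\del^\alpha P_\lambda h\|\lesssim\lambda^C\|h\|_Y,\qquad|\alpha|\le5 .
\]
The first bound in \eqref{eq:z} follows. For the cubic correction we use $\vartheta E^2\lesssim\jp r^{-1/3}d_0^{1/2}$, both here and in the second bound.

Suppose $d\le1$. For $r\ge2$ we have $X_r=w-\fp$ and $\Psi_r=n+\fe-\Psi/r$. Integrating $(X^2+\Psi^2)_r$ from infinity, we see that $S=\sup_{r\ge R}(|X|+|\Psi|)$ obeys $S^2\lesssim R^{-1/3}+S/R$ for $R\ge2$. So $S\lesssim R^{-1/6}$. Thus $(|X|+|\Psi|)\omega$ is $O(R^{-1/6})$ in $L^2(r\ge R)$, and its restriction to $r\le R$ is $O(R^{1/6}d^{1/2})$ in $Y$. Optimizing in $R$ gives the second bound.

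For \eqref{eq:cube}, subtract from $E$ its mean on the ball $B(x,2)$. Both expressions vanish on constants, so their $L^1$ norms on $B(x,1)$ are
\[
\lesssim\|\nabla E\|_{L^2(B(x,2))}\|E\|^2_{L^4(B(x,2))}.
\]
Integrate this against $\jp x^{-1/2}$. The region $|x|\le3$ gives $O(b^{3/2})$, and the rest gives
\[
\lesssim\|\jp r^{-2/3}E_r\|\,\|r^{1/6}E\|_{L^\infty(r\ge1)}\,\|E\|\lesssim d_0^{3/4}.\qedhere
\]
\end{proof}

\subsection{Spacetime estimates}

Fix $0<T<\infty$ and set
\[
J=1+\int_0^Td(t)\,dt<\infty .
\]
Until the end of Section \ref{sec:Mor}, time integrals are over $[0,T]$, and constants are independent of $T$.

\begin{proposition}\label{prop:ST}
We have
\begin{equation}\label{eq:ST}
\|P\bE\|_{L^4_{t,x}}^4+\|P\bE\|^2_{L^\infty_xL^2_t}\lesssim J .
\end{equation}
There is also an absolute constant $\sigma>0$ with the following property. For each $R\ge1$ there is a set of times $\mathcal B_R$, of measure $O(JR^{1/2})$, such that
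\begin{equation}\label{eq:disp}
|E|\lesssim R^{-1/2-\sigma},\qquad|E_t|\lesssim R^{-1/2-\sigma}(1+\|\nabla E_t\|)
\qquad\text{for }t\notin\mathcal B_R,\ r\ge R .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small constant. Consider first an interval $I=[t_0,t_1]$ with $\int_Id\le\eta$ and $d(t_0)\le\eta$. Let $U=P\widetilde\bE$ and $z=z^1$. By \eqref{eq:basic} and \eqref{eq:z},
\[
\|U(t_0)\|^2_{H^1\times L^2}\le2H+\tfrac12\|E(t_0)\|_{L^4}^4+C\eta^{1/4}\le\|Q\|^2 .
\]
Let $v$ solve $-\Box v+v=\frac23v^3$ with data $U(t_0)$. Theorem \ref{thm:KSV} applies to $\sqrt{2/3}\,v$ with $H_0=\frac13\|Q\|^2$. Hence $\|v\|_{L^4_{t,x}}\le K_0$ for an absolute constant $K_0$.

By \eqref{eq:NF} and \eqref{eq:cube}, $U$ solves the system of Lemma \ref{lem:KG} with source $(0,\frac23(PE)^3)+F'$, where
\[
\|(1-\Delta)^4F'\|_{L^{4/3}(I;Y)}\lesssim\eta^{3/4}.
\]
Assume that $\|PE\|_{L^4_{t,x}}\le K_0+1$ on $[t_0,t]$. On this interval Lemma \ref{lem:KG} bounds $U_0$, and hence $z_0=U_0-PE$, in $L^\infty_tL^2_x$. Since $\|z\|_{L^2_tL^\infty_x}\lesssim\eta^{1/2}$, we get $\|z_0\|_{L^4_{t,x}}\lesssim\eta^{1/4}$. Therefore
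\[
PE-v=\frac23\int_{t_0}^t\frac{\sin((t-t')\jp\nabla)}{\jp\nabla}\big((PE)^3-v^3\big)\,dt'+O_{L^4_{t,x}}(\eta^{1/4}).
\]
Split $[t_0,t]$ into a bounded number of intervals on which $PE$ and $v$ are small in $L^4_{t,x}$, and apply \eqref{eq:Str} successively. This gives $\|PE-v\|_{L^4_{t,x}}\lesssim\eta^{1/4}$. If $\eta$ is fixed small enough, continuity yields $\|PE\|_{L^4(I\times\RR^2)}\le K_0+1$.

Now replace $E^3$ by $(PE)^3$ in \eqref{eq:NF}, using \eqref{eq:cube}, and apply $P_\lambda$. All four norms of $P_\lambda\widetilde\bE$ in Lemma \ref{lem:KG} are then $O(\lambda^C)$ on $I$. With \eqref{eq:z}, this shows that $I$ contributes $O(1)$ to \eqref{eq:ST}. It also shows that
\begin{equation}\label{eq:g}
|P_\lambda\bE|\lesssim\lambda^C\big(\jp r^{-1/2}g_\lambda(t)+\jp r^{-1/3}d(t)^{1/2}\big),\qquad\int_Ig_\lambda^4\,dt\lesssim1 .
\end{equation}
Both conclusions hold on any interval of length at most one, by the energy bound and \eqref{eq:rad}.

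Divide $[0,T]$ into $O(J)$ intervals with $\int d\le\eta$. Each one of length greater than one contains, in its first unit of time, a point where $d\le\eta$. Summing gives \eqref{eq:ST}, and gives \eqref{eq:g} on $[0,T]$ with $\int g_\lambda^4\lesssim J$.

Finally take $\lambda=R^{2\sigma}$ and $\mathcal B_R=\{g_\lambda>R^{-1/8}\}\cup\{d>R^{-1/2}\}$. This set has measure $O(JR^{1/2})$. Outside it, $|P_\lambda\bE|\lesssim R^{2C\sigma-7/12}$ for $r\ge R$. By \eqref{eq:rad}, $|(1-P_\lambda)f|\lesssim(\lambda r)^{-1/2}\|\nabla f\|$ for radial $f$. A small $\sigma$ gives \eqref{eq:disp}.
\end{proof}

\section{Morawetz estimates}\label{sec:Mor}

We now show that $J$ is bounded. Set
\[
G(R)=\iint_{r\le R}(\kappa^2+E^4).
\]

\subsection{Virial estimates}

For a radial function $\gamma$,
\begin{equation}\label{eq:psiw}
\frac d{dt}\int\gamma\psi w=\int\gamma w^2-(\gamma n+\gamma'\psi)(n+E^2).
\end{equation}
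Taking a cutoff for $\gamma$ and using \eqref{eq:rad}, we obtain
\begin{equation}\label{eq:wbound}
G(R)\lesssim R+\iint_{r\le2R}(E_r^2+n^2+E^4).
\end{equation}
Given $\zeta(r)$, let $q=\zeta+r\zeta'/2$ and $\gamma=-r\zeta'/2$, and define
\[
M(t)=\int r\zeta\,\fp-qEE_t+\tfrac12\gamma\psi w .
\]
Combining \eqref{eq:cons}, \eqref{eq:lag} and \eqref{eq:psiw}, the terms in $w^2$ cancel, and
\begin{equation}\label{eq:vir}
M'=\int(r\zeta)'\big(E_r^2+\tfrac12n^2\big)-\tfrac12\gamma'\psi(n+E^2)+\big(\zeta+\tfrac34r\zeta'\big)nE^2+q'EE_r .
\end{equation}
Since $n=\psi_r+\psi/r$, integration by parts turns the quadratic part of \eqref{eq:vir} into
\begin{equation}\label{eq:virq}
\int(r\zeta)'\big(E_r^2+\tfrac12\psi_r^2\big)+\Big(\frac\zeta{2r^2}-\frac{\Delta q}4\Big)\psi^2-\frac{\Delta q}2E^2 .
\end{equation}

\begin{lemma}\label{lem:vir}
For all $R\ge1$ and $\epsilon>0$,
\begin{equation}\label{eq:G}
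G(R)\lesssim R+J,\qquad G(R)\le\epsilon J+C(\epsilon,R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cG=1+\sup_{R\ge1}G(R)/(R+J)$, which is finite. Split $E=PE+(1-P)E$. By \eqref{eq:ST}, \eqref{eq:basic} and H\"older's inequality,
\begin{equation}\label{eq:E4}
\iint_{r\le R}E^4\lesssim J+\int b^2dt+\iint_{r\le2R}\frac{E_r^2}{\jp r}
\lesssim\cG^{1/4}J^{3/4}(R+J)^{1/4}.
\end{equation}

Take $\zeta=\jp{r/R}^{-1}$. Then $|M|\lesssim R$, $(r\zeta)'=\zeta^3$ and $2q=\zeta+\zeta^3$. With $y=r/R$,
\[
2R^2\Delta q=\zeta^5(y^2-2)+3\zeta^7(3y^2-2).
\]
Since $y^4\zeta^6\le4/27$, this gives $r^2\Delta q\le\frac76\zeta$. So the first two terms of \eqref{eq:virq} are nonnegative and control $\int_{r\le R}(E_r^2+n^2)$. Also $|\Delta q|\lesssim R^{-2}\zeta^3\lesssim\jp r^{-2}$, so that
\[
\iint|\Delta q|E^2\lesssim\|PE\|^2_{L^\infty_xL^2_t}+\iint\jp r^{-2}E_r^2\lesssim J.
\]
By \eqref{eq:rad} and \eqref{eq:E4}, the cubic terms contribute at most
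\[
C\iint\zeta\Big(|n|+\frac{|\psi|}r\Big)E^2
\lesssim\sum_{R'\ge R}\frac R{R'}\,\cG^{5/8}(R'+J)^{5/8}J^{3/8}\lesssim\cG^{5/8}(R+J).
\]
Together with \eqref{eq:wbound} and \eqref{eq:E4}, this yields $\cG\lesssim\cG^{5/8}$. The first estimate follows.

For the second, let $\ell$ be a large integer and $R_1=Re^{\ell^2}$. Divide $\{R\le r\le R_1\}$ into $\ell$ annuli of ratio $e^\ell$. By the first estimate and \eqref{eq:rad}, one of them, say $\mathcal O=\{\rho\le r\le\rho e^\ell\}$, satisfies
\[
\iint_{\mathcal O}(\kappa^2+E^4+\psi^2/r^2)\lesssim(R_1+J)/\ell .
\]
Splitting $E$ as before gives $\iint_{\mathcal O}E^2/r^2\lesssim\ell J$. Hence
\[
\mathcal E(t):=\int_{\mathcal O}\Big(\kappa^2+E^4+\frac{\psi^2}{r^2}+\frac{E^2}{\ell^2r^2}\Big)
\qquad\text{satisfies}\qquad\int\mathcal E\,dt\lesssim\frac{R_1+J}\ell .
\]
Choose $0\le\zeta\le1$ equal to $1$ for $r\le\rho$ and to $0$ for $r\ge\rho e^\ell$, with $r|\zeta'|+r^2|\zeta''|\lesssim1/\ell$. Then $|M|\lesssim R_1$. By \eqref{eq:vir}, and by \eqref{eq:GN} applied to $\zeta E$,
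\[
M'\ge\int_{r\le\rho}\big(E_r^2-\tfrac12E^4+\tfrac12(n+E^2)^2\big)-C\mathcal E,\qquad
\tfrac12\int_{r\le\rho}E^4\le\mu\int_{r\le\rho}E_r^2+C\mathcal E .
\]
As $\mu<1$, we get $\iint_{r\le R}(E_r^2+n^2+E^4)\lesssim R_1+J/\ell$. Now use \eqref{eq:wbound}.
\end{proof}

\subsection{Global bounds}

\begin{proposition}\label{prop:J}
We have $J\lesssim1$, uniformly in $T$. Furthermore, with $\tilde\kappa=\kappa+|(1-P)\bE|$,
\begin{equation}\label{eq:Mor}
\iint_{r\le R}\tilde\kappa^2\lesssim R,\qquad\iint_{r\le R}\Omega^2\lesssim R^2,\qquad\iint|P\bE|^4\lesssim1\qquad(R\ge1).
\end{equation}
As $t\to\infty$, we have $b_R(t)\to0$ for each $R$, and $\|E(t)\|_{L^4}\to0$. The pair $(X,\Psi)$ scatters in $L^2+\dot H^{1/12}$.
\end{proposition}

\begin{proof}
Let $R_0\ge7$. By \eqref{eq:bR} and \eqref{eq:G},
\begin{equation}\label{eq:d0}
\int d_0\,dt\lesssim1+G(R_0)+JR_0^{-4/3}.
\end{equation}
We apply Lemma \ref{lem:wave} to $(X,\Psi)$. For $s=1/12$, scaling gives
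\[
\|\mathbf 1_{r\le\rho}\|_{\dot H^s}=C\rho^{1-s},\qquad\|\mathbf 1_{r\ge\rho}\,x/r^2\|_{\dot H^s}=C\rho^{-s}.
\]
The constants are finite because $0<s<1/2$: for $\rho=1$ the Fourier transforms have size $|J_1(k)|/k$ and $|J_0(k)|/k$. Since $\vartheta$ is an average of the functions $\mathbf 1_{r\ge\rho'}$ with $1\le\rho'\le2$, it follows that
\[
\|\vartheta\mathbf 1_{r\le\rho}\|_{\dot H^s}\lesssim\rho^{1-s},\qquad\|\vartheta\mathbf 1_{r\ge\rho}\,x/r^2\|_{\dot H^s}\lesssim1 .
\]
By Minkowski's inequality, $\|X-\chi\|\lesssim\|\fp\|_{L^1}$ and $\|\Psi-\psi\|_{\dot H^s}\lesssim\|\fe\|_{L^1}$. So the data contribute $O(1)$. There are three kinds of sources in \eqref{eq:f}.

\emph{Terms containing $1-\vartheta$ or $\vartheta'$.} By the proof of Lemma \ref{lem:NF}, they satisfy $\|\cdot\|_*^2\lesssim\int d_0\,dt$.

\emph{Cubic terms.} Their part in $r\sim R$ has $\|\cdot\|_*\lesssim R^{1/2}\|\kappa E^2\|_{L^2_{t,x}(r\sim R)}$. By \eqref{eq:basic}, this is $O((G(2R)/R)^{1/2})$. If instead we split time according to $\mathcal B_R$ and use \eqref{eq:disp}, we get the bound
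\[
R^{-1/2-2\sigma}(R+J)^{1/2}+R^{-1/2}|\mathcal B_R|^{1/2}\lesssim R^{-2\sigma}+J^{1/2}R^{-1/4}.
\]
We use the first bound for $R\le R_0$ and the second for $R>R_0$.

\emph{The term $\vartheta N$.} The part of the integral defining $N$ with $\rho\sim R$ is supported in $r\le2R$ and is $O(R^{-2}\int_{r\sim R}\kappa^2)$. It therefore has $\|\cdot\|_*\lesssim(G(2R)/R)^{1/2}$. We use this for $R\le J$, where it is also $O((J/R)^{1/2})$. The parts with $R>J$ are placed in $L^1_t\dot H^s$, where their total norm is
\[
\lesssim\sum_{R>J}R^{-1-s}G(2R)\lesssim1 .
\]

Adding these estimates to \eqref{eq:d0} gives
\[
J\lesssim1+G(2R_0)+JR_0^{-1/2}.
\]
Fix $R_0$ large, and then use the second estimate in \eqref{eq:G} with $\epsilon$ small. This proves $J\lesssim1$. The source bounds now hold on $[0,\infty)$, so $(X,\Psi)$ scatters.

Next, $y=(1-P)E$ satisfies
\[
(yy_t)_t-\dv(yy_r)=y_t^2-y_r^2-y^2-y\,(1-P)(nE).
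\]
Testing with a cutoff gives $\iint_{r\le R}y_t^2\lesssim1+G(3R)\lesssim R$. With \eqref{eq:ST}, this proves \eqref{eq:Mor}. Finally $b_R\to0$ by \eqref{eq:bR}, and then $\|E\|_{L^4}\to0$ by \eqref{eq:rad}.
\end{proof}

\section{Uniform second order energy estimates}\label{sec:H2}

\subsection{Setting}

Using \eqref{eq:2pi}, fix $\theta_0$ and $\theta$ with $\sqrt{H/2\pi}<\theta_0<\theta<1$. Let $\epsilon>0$ be a small constant, fixed in Lemma \ref{lem:int}. By Proposition \ref{prop:J}, there is $T_0$ such that
\begin{equation}\label{eq:T0}
b(t)<\epsilon,\qquad H+\|E(t)\|_{L^4}^4<2\pi\theta_0^2\qquad(t\ge T_0).
\end{equation}
In this section time ranges over $[T_0,T]$. Constants may also depend on $\theta_0$, $\theta$ and the norm of the solution at $T_0$, but not on $T$. Let $\cD=|\nabla(E_t,\nabla E,n,\nabla\chi)|$, and for $\rho\ge1$ set
\[
Z(\rho)^2=1+\sup_t\int_{r\le\rho}\cD^2+\sup_{1\le R\le\rho}\frac1R\iint_{r\le R}\cD^2,\qquad Z=Z(\infty)<\infty .
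\]
Our goal is $Z\lesssim1$.

We may assume that the solution is smooth. Indeed, approximate the data by radial $H^\infty$ data. The solutions converge on $[0,T]$ in the space \eqref{eq:data}, obey Propositions \ref{prop:ST} and \ref{prop:J} uniformly, and eventually satisfy \eqref{eq:T0} on $[T_0,T]$.

The Sobolev inequality on annuli, and the bound $\Omega\lesssim\tilde\kappa+|P\bE|$, give
\begin{equation}\label{eq:Om}
\Omega^2\lesssim Z(2R)/R\quad(r\sim R\ge1),\qquad\Omega^2\omega^2\lesssim\tilde\kappa^2\omega^2+|P\bE|^4 .
\end{equation}

\begin{lemma}\label{lem:quartic}
We have $\iint_{r\ge1}\Omega^2\omega^2\lesssim Z^{3/2}$.
\end{lemma}

\begin{proof}
On the half line $r\ge R$ we have $\|E_r\|_{L^\infty}\lesssim\|E\|_{L^\infty}^{1/3}\|E_{rr}\|_{L^2(dr)}^{2/3}$. So \eqref{eq:disp} gives $\omega\lesssim R^{-1/2-\sigma/3}Z$ for $t\notin\mathcal B_R$. Multiplying by the bound $\omega\lesssim(Z/R)^{1/2}$, we get $\omega^2\lesssim R^{-1-\sigma/3}Z^{3/2}$ at these times. By \eqref{eq:Mor},
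\[
\iint_{r\sim R}\tilde\kappa^2\omega^2\lesssim R^{-\sigma/3}Z^{3/2}+|\mathcal B_R|Z/R .
\]
Sum over $R$, using $|\mathcal B_R|\lesssim R^{1/2}$, and apply \eqref{eq:Om}.
\end{proof}

We use the null derivatives $\del_u=\frac12(\del_t-\del_r)$ and $\del_v=\frac12(\del_t+\del_r)$. The outgoing and incoming variables are
\begin{align*}
p&=E_u,&a&=\tfrac12(n-w)+\tfrac14E^2,&V&=(1+a,\sqrt2\,p),\\
\bar p&=E_v,&\bar a&=\tfrac12(n+w)+\tfrac14E^2,&\bar V&=(1+\bar a,\sqrt2\,\bar p).
\end{align*}
Put $V_0=(1,0)$, $(y_1,y_2)^\perp=(y_2,-y_1)$ and $h=n-a=\bar a-\frac12E^2$. The equations become
\begin{equation}\label{eq:V}
V_v=\frac{E}{2\sqrt2}(V+hV_0)^\perp+\frac{\bar V-V}{4r},\qquad
\bar V_u=\frac E{2\sqrt2}\big(\sqrt2\,\bar p,\,-1-n\big)+\frac{\bar V-V}{4r}.
\end{equation}
For $r\ge1$ we have
\begin{equation}\label{eq:VD}
|V_v|+|\bar V_u|\lesssim\Omega,\qquad|\bar V-V|\lesssim\kappa,\qquad\cD+\kappa\simeq|V_r|+|\bar V_r|+\kappa .
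\end{equation}

\subsection{The interior estimate}

\begin{lemma}\label{lem:int}
For $\rho\ge1$,
\[
Z(\rho)^2\lesssim\rho+\rho^{1/2}Z(2\rho)^{3/2}+\frac1\rho\iint_{r\sim\rho}|\bar V_r|^2 .
\]
\end{lemma}

\begin{proof}
Let $f=E_t$, $\nu=n_t$ and $g=n+E^2$. Then
\[
-\Box f+(1+n)f=-\nu E,\qquad\nu_t=\Delta g,\qquad g_t=\nu+2Ef .
\]
Set $\Theta^2=f_t^2+f_r^2+\frac12(\nu^2+g_r^2)$ and
\[
\fe_2=\tfrac12\Theta^2+\tfrac12(1+n)f^2+\nu Ef,\qquad
\fp_2=-f_tf_r-\tfrac12\nu g_r,\qquad
\fs_2=\tfrac12\Theta^2-\tfrac12(1+n)f^2 .
\]
The analogues of \eqref{eq:cons} and \eqref{eq:lag} are
\begin{align*}
\del_t\fe_2+\dv(\fp_2-Efg_r)&=\tfrac32\nu f^2,\\
\del_t\fp_2+\del_r\fs_2+r^{-1}(f_r^2+\tfrac12g_r^2)&=-\tfrac12n_rf^2-\nu E_rf,\\
\del_t(ff_t+\tfrac12g\nu)-\dv(ff_r+\tfrac12gg_r)&=2\fs_2-2f_r^2-g_r^2 .
\end{align*}
Let $\zeta$ equal $1$ for $r\le\rho$, vanish for $r\ge2\rho$, and be linear in between. For $1\le R\le\rho$ let $\beta=\zeta r/(r+R)$. Then
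\begin{multline}\label{eq:intid}
\frac d{dt}\int2\zeta\fe_2-\beta\fp_2+\frac\beta{2r}(ff_t+\tfrac12g\nu)=\int2\zeta'\fp_2-\tfrac12\beta'\Theta^2\\
+O\Big(\int_{r\le2\rho}(\cD+|n|+\omega^2)\omega^2+|\beta'|f^2+\jp r^{-2}(\Omega+E^2)(\cD+\omega^2)\Big).
\end{multline}
We have $2\fp_2=\Theta^2-\Theta_-^2$, where $\Theta_-^2=(f_t+f_r)^2+\frac12(\nu+g_r)^2$. Thus
\[
2\zeta'\fp_2-\tfrac12\beta'\Theta^2\le|\zeta'|\Theta_-^2-\frac{\zeta R}{2(r+R)^2}\Theta^2 .
\]
Since $f_t+f_r=2\bar p_t$ and $\nu+g_r=2\bar a_t-Ef$, \eqref{eq:VD} gives $\Theta_-\lesssim|\bar V_r|+\Omega$ on $r\sim\rho$. By \eqref{eq:Mor}, the term $\Omega$ contributes $O(\rho)$.

Consider the time integral of the first error term in \eqref{eq:intid}. On $r\sim R'$ with $1\le R'\le\rho$, \eqref{eq:Mor} and \eqref{eq:Om} give $\iint\omega^4\lesssim Z(2\rho)$. This annulus therefore contributes $O(R'^{1/2}Z(2\rho)^{3/2})$. On the unit ball,
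\[
\|\omega\|^2_{L^4(r\le1)}\lesssim b+b^{1/2}\|\cD\|_{L^2(r\le1)},
\]
and $\int b^2dt\lesssim1$. So the unit ball contributes $O(Z(1)+\epsilon^{1/2}Z(1)^2)$, with a constant independent of $T_0$. By \eqref{eq:Mor} and $G(R')\lesssim R'$, the second error term contributes $O(\rho)$ and the third $O(Z(2\rho))$.

Since $\|\Omega\|^2_{L^4(r\le2\rho)}\lesssim Z(2\rho)$, the integral differentiated in \eqref{eq:intid} is at least $\frac12\int\zeta\Theta^2-CZ(2\rho)^{3/2}$. To pass from $\Theta$ to $\cD$, use the Hardy inequality \eqref{eq:rad} and
\[
\Delta E=f_t+(1+n)E,\qquad\Delta\chi=\nu,\qquad n_r=g_r-2EE_r .
\]
The additional terms obey $\int_{r\le\rho}E^2(1+\kappa^2)\lesssim Z(2\rho)$ and $R^{-1}\iint_{r\le R}E^2(1+\kappa^2)\lesssim\rho+Z(1)$. Now take the supremum over $R$ and the final time. For small $\epsilon$ the term $\epsilon^{1/2}Z(1)^2$ is absorbed.
\end{proof}

\subsection{The exterior estimate}

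Where $V\ne0$, define
\[
W=|V|^{-3},\qquad c_V=\frac{1+a}{|V|},\qquad\Phi=\tfrac12(1-c_V)+\tfrac12Whp^2+\frac{pE}{4r}.
\]
The next identity is the higher order conservation law announced in the introduction.

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{eq:id}
\del_v(rW|V_u|^2)+\del_u(r\Phi)=r\big(W_v|V_u|^2+\cR\big),
\end{equation}
where
\begin{align}
\frac{W_v}W&=\frac3{4r}\Big(1-\frac{V\cdot\bar V}{|V|^2}\Big)+\frac{3hEp}{2|V|^2},\label{eq:Wv}\\
\cR&=\frac1{4r}\Big(p^2-(1-c_V)+\big(1-W(1+n)\big)Ep_u+WE\bar pa_u-Whp^2\Big)\notag\\
&\qquad+\frac{3W}{8r^2}V_u\cdot(\bar V-V)+\tfrac12p^2(Wh)_u-WEp_uh_u .\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
The scalar product of the first equation in \eqref{eq:V} with $V$ gives \eqref{eq:Wv}. Apply $\del_u$ to the same equation and take the scalar product with $2rV_u$. Since $r_v=-r_u=\frac12$,
\[
\del_v(r|V_u|^2)=rp\big(pa_u-(1+a)p_u\big)-rp_u(hE)_u+\tfrac12V_u\cdot\bar V_u+\frac{V_u\cdot(\bar V-V)}{4r}.
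\]
Multiply by $W$. The first term becomes an exact derivative, because
\[
Wp\big(pa_u-(1+a)p_u\big)=\tfrac12\del_uc_V .
\]
In the second term use $rWhpp_u=\frac12\del_u(rWhp^2)-\frac12p^2\del_u(rWh)$. In the third insert the equation for $\bar V_u$. Adding $\frac14\del_u(pE)=\frac14(Ep_u+p^2)$ to both sides gives \eqref{eq:id}.
\end{proof}

From now on we assume that $Z$ is larger than a suitable constant, since otherwise there is nothing to prove. Set
\[
\rho_0=Z^{9/10}.
\]
For $r\ge\rho_0$, the field $E$ is small and $\Omega^2\lesssim Z^{1/10}$. Call a radius $\rho$ \emph{good} if $\int\Omega^2(t,\rho)\,dt\le C_0$. By \eqref{eq:Mor}, we can fix $C_0$ so that at least half of every interval $[R,2R]$, $R\ge1$, consists of good radii. Given $R_*\ge\rho$ and $R\ge1$, define $\varphi$ on $r\ge\rho$ by
\begin{equation}\label{eq:phi}
\varphi(\rho)=0,\qquad\varphi'=\frac3{2r}\min\big(1,(R_*/r)^{1/4}\big)+\frac R{(R+r)^2}.
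\end{equation}
Then $r\varphi'\le2$, $r|\varphi''|\lesssim\varphi'$, $r^{-2}\le\varphi'/\rho$ and $e^\varphi\lesssim(R_*/\rho)^{3/2}$.

\begin{proposition}\label{prop:ext}
Let $\rho\in[\rho_0,Z]$ be good, and work in the region $r\ge\rho$, $T_0\le t\le T'$, where $T'\le T$.

\emph{(i)} Suppose that in this region
\begin{equation}\label{eq:hyp}
|V-V_0|\le\theta,\qquad\frac3r\Big(1-\frac{1+a}{|V|^2}\Big)\le\varphi' .
\end{equation}
Then
\[
\sup_t\int e^{-\varphi}|V_r|^2+\iint e^{-\varphi}\varphi'|V_r|^2\lesssim Z^{8/5}+\rho\int|V_r(t,\rho)|^2dt .
\]

\emph{(ii)} Suppose that $R_*=\rho$ and $|\bar V-V_0|\le\frac1{10}(\rho/r)^{1/4}$ in this region. Then
\[
\sup_t\int|\bar V_r|^2+\iint\varphi'|\bar V_r|^2\lesssim Z^{8/5}.
\]
\end{proposition}

\begin{proof}
We prove (i). Let $m=e^{-\varphi}$, $F=\bar a^2+\bar p^2+E^2$ and
\[
\cA=(1+\Omega^2)\big(\Omega^2\omega^2+r^{-2}\Omega\kappa+r^{-8/3}d_0\big)+r^{-1}\varphi'\Omega^2 .
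\]
We have $\sum_{R'}R'|m'(R')|\lesssim\int|m'|\,dr\le1$. So \eqref{eq:Mor} and Lemma \ref{lem:quartic} give
\begin{equation}\label{eq:A}
\iint m\cA\lesssim Z^{1/10}Z^{3/2}=Z^{8/5}.
\end{equation}

\emph{Step 1: pointwise estimates.} By \eqref{eq:hyp}, we have $W\simeq1$, $|a|+|p|\lesssim1$ and $|W_u|\lesssim|V_u|$. From the definitions and \eqref{eq:V},
\begin{gather*}
|W-1|\lesssim|a|+p^2\lesssim\min(\Omega,\kappa+\omega^2),\qquad1-c_V=p^2+O\big((|a|+p^2)p^2\big),\\
|h|\lesssim\min(\kappa,|\bar a|)+E^2,\qquad|a_v|+|h_u|\lesssim\kappa/r+\omega^2,\\
V_u=V_v-V_r,\qquad V_v=-\Big(0,\frac{E}{2\sqrt2}\Big)+O(\kappa/r+\Omega|E|).
\end{gather*}
Insert these bounds in \eqref{eq:R}. The terms without $V_r$ are $O(\Omega^2\omega^2+\kappa\Omega\omega/r+\Omega\kappa/r^2)=O(\cA)$. Hence
\begin{equation}\label{eq:p1}
|\cR|\lesssim|V_r|\Big(\frac{\Omega\omega}r+\frac\kappa{r^2}+(|\bar a|+|E|)\omega^2\Big)+\cA
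\lesssim(F+r^{-2})|V_r|^2+\cA .
\end{equation}

In \eqref{eq:Wv} write $V\cdot\bar V=1+a+O(F^{1/2})$. By \eqref{eq:hyp}, $W_v\le\frac14\varphi'W+C(F+r^{-2})$. We also have $|W_v|\lesssim\kappa/r+\Omega\omega^2$, which implies $|W_v||V_v|^2\lesssim\cA$. Since $|V_u|^2\le\frac32|V_r|^2+3|V_v|^2$,
\begin{equation}\label{eq:p2}
W_v|V_u|^2\le\tfrac38\varphi'W|V_r|^2+C(F+r^{-2})|V_r|^2+C\cA .
\end{equation}

Let $\cN=Ep_r+\frac18E^2-\frac12p^2$. Expanding $|V_u|^2$ and $\Phi$, we find
\[
W|V_u|^2-\Phi=W|V_r|^2+\cN+O\big((|V_r|+\Omega)(\kappa/r+\Omega\omega)+\omega^2/r\big),
\]
and so
\begin{equation}\label{eq:p3}
\varphi'\big(W|V_u|^2-\Phi\big)=\varphi'W|V_r|^2+\varphi'\cN+O\big(r^{-2}|V_r|^2+\cA\big).
\end{equation}

\emph{Step 2: the ghost weight.} To absorb $F|V_r|^2$, set
\[
\Gamma=\int_r^\infty\fe\,dr'=O(r^{-1}),\qquad
I=\int_r^\infty\fj\,\frac{dr'}{r'}=O\big(\min(r^{-2},r^{-4/3}d_0^{1/2})\big).
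\]
By \eqref{eq:cons}, $2\Gamma_v=-(\fe-\fj)-I$ and $2\Gamma_u=\fe+\fj-I$. Since $E$ is small,
\begin{equation}\label{eq:flux}
\fe-\fj=2\bar p^2+\big(\bar a+\tfrac14E^2\big)^2+\tfrac12E^2-\tfrac14E^4\simeq F .
\end{equation}
We have $|\Phi|\lesssim(1+\Omega)\omega^2$, and $(\Omega^2+|I|)(|V_v|^2+|\Phi|)\lesssim\cA$. It follows that, for some $c>0$,
\begin{equation}\label{eq:p4}
\Gamma_vW|V_u|^2+\Gamma_u\Phi\le-cF|V_r|^2+Cr^{-2}|V_r|^2+C\cA .
\end{equation}

Multiply \eqref{eq:id} by $\mathfrak m=me^{K\Gamma}$. After moving the weight inside the derivatives, the right side is $\mathfrak m r$ times
\[
-\tfrac12\varphi'(W|V_u|^2-\Phi)+W_v|V_u|^2+\cR+K(\Gamma_vW|V_u|^2+\Gamma_u\Phi).
\]
Fix $K$ so that \eqref{eq:p4} absorbs the terms $F|V_r|^2$ in \eqref{eq:p1} and \eqref{eq:p2}. The terms $r^{-2}|V_r|^2$ are then absorbed by $(\frac12-\frac38)\varphi'W|V_r|^2$, because $\rho$ is large. Using $e^{K\Gamma}=1+O(1/r)$, we arrive at
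\begin{equation}\label{eq:main}
\del_v(\mathfrak m rW|V_u|^2)+\del_u(\mathfrak m r\Phi)\le mr\big(-c\varphi'|V_r|^2-\tfrac12\varphi'\cN+C\cA\big).
\end{equation}

\emph{Step 3: integration.} By \eqref{eq:lag},
\[
\cN=\del_t\big(\tfrac12EE_r-\tfrac18EE_t\big)-\tfrac38(EE_r)_r+\tfrac14\fj+O\big(\kappa^2+\kappa E^2+\kappa|E|/r\big).
\]
We integrate this against $m\varphi'=|m'|$. The time derivative gives $O(1)$. After integration by parts, the second term gives $O(\iint m\cA)$ and a boundary term which is $O(1)$, since $\rho$ is good. By \eqref{eq:cons},
\[
\iint|m'|\,\fj=\Big[\int_{r\ge\rho}(1-m)\fe\Big]_{T_0}^{T'}=O(1).
\]
Also $\iint|m'|\kappa^2\lesssim1$ by \eqref{eq:Mor}, and $\varphi'(\kappa E^2+\kappa|E|/r)\lesssim\cA$. Hence $|\iint m\varphi'\cN|\lesssim Z^{8/5}$.

Now integrate \eqref{eq:main} with respect to $dr\,dt$. The boundary terms containing $\Phi$, and those produced by replacing $V_u$ with $-V_r$, are $O(\rho Z^{1/20})$. With \eqref{eq:A}, this proves (i).

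\emph{Step 4: incoming waves.} The radial equations are invariant under the substitution $(r,w)\mapsto(-r,-w)$. It exchanges $u$ with $v$ and barred with unbarred variables, so Lemma \ref{lem:id} gives an identity for $\del_u(r|\bar V|^{-3}|\bar V_v|^2)$. In it the first term of \eqref{eq:Wv} has the opposite sign. This is harmless, because the hypothesis of (ii) implies
\[
\frac3r\Big|1-\frac{1+\bar a}{|\bar V|^2}\Big|\le\frac{3|\bar V-V_0|}{r|\bar V|}\le\varphi' .
\]
Steps 1--3 used no smallness of $\bar V$, so their mirror images need none of $V$. We repeat them with the bounded weight $e^{\varphi-K\Gamma}$ and with $\fe+\fj\simeq a^2+p^2+E^2$ in place of \eqref{eq:flux}. The flux of $|\bar V|^{-3}|\bar V_v|^2$ through $r=\rho$ now leaves the region, and can be dropped. This proves (ii).
\end{proof}

\subsection{Closing the estimates}

\begin{proposition}\label{prop:Z}
We have $Z\lesssim1$, uniformly in $T$.
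\end{proposition}

\begin{proof}
\emph{Step 1: incoming waves.} Take a good $\rho\in[\rho_0,2\rho_0]$. The hypothesis of Proposition \ref{prop:ext}(ii) holds strictly at $t=T_0$, since $\rho$ is large. As long as it holds, the conclusion and \eqref{eq:rad} give
\begin{equation}\label{eq:inamp}
|\bar V-V_0|\lesssim Z^{2/5}r^{-1/2}=Z^{-1/20}(\rho_0/r)^{1/2}\qquad(r\ge\rho).
\end{equation}
This improves the hypothesis, which therefore holds up to time $T$. Since $R$ in \eqref{eq:phi} is arbitrary,
\begin{equation}\label{eq:in}
\sup_t\int_{r\ge2\rho_0}|\bar V_r|^2+\sup_R\frac1R\iint_{2\rho_0\le r\le R}|\bar V_r|^2\lesssim Z^{8/5}\le\rho_0^2 .
\end{equation}

\emph{Step 2: the interior.} Let $S=\sup_{\rho\ge2\rho_0}Z(\rho)/\rho$, which is finite. Lemma \ref{lem:int} and \eqref{eq:in} give $S^2\lesssim1+S^{3/2}$. Hence
\begin{equation}\label{eq:Zrho}
Z(\rho)\lesssim\rho\qquad(\rho\ge2\rho_0).
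\end{equation}

\emph{Step 3: the outgoing amplitude.} Let $r\ge2\rho_0$. Follow the outgoing ray through $(t,r)$ backwards until it meets the radius $2\rho_0$ or the time $T_0$, at a point $(t_1,r_1)$. At that point $\sqrt{r_1}\,|V-V_0|\lesssim\sqrt{\rho_0}$, by \eqref{eq:Om} and \eqref{eq:Zrho} in the first case and by \eqref{eq:rad} in the second. By \eqref{eq:V}, the vector $y=\sqrt r\,(V-V_0)$ satisfies
\[
(\del_t+\del_r)y=\frac E{\sqrt2}\,y^\perp+\frac{\sqrt r\,(1+h)E}{\sqrt2}\,V_0^\perp+\frac{\bar V-V_0}{2\sqrt r}.
\]
The first term does not change $|y|$. Let $o(1)$ denote quantities that tend to zero uniformly as $Z\to\infty$. By \eqref{eq:inamp}, $h$ and $\bar V-V_0$ are $o(1)$. Integrating along the ray and using the Cauchy-Schwarz inequality,
\[
|V-V_0|(t,r)\le C\Big(\frac{\rho_0}r\Big)^{1/2}+(1+o(1))\Big(\frac12\int_{r_1}^rE^2r'dr'\Big)^{1/2}+o(1).
\]
Since $\fe\ge0$ for $r\ge\rho_0$, and $\fe\ge-\frac14E^4$ everywhere, conservation of energy and \eqref{eq:T0} give
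\[
2\pi\int_{r_1}^r(\fe-\fj)\,r'dr'=\int_{|x|\ge r_1}\fe(t_1)-\int_{|x|\ge r}\fe(t)\le2\pi\theta_0^2 .
\]
By \eqref{eq:flux}, $\fe-\fj\ge(\frac12-o(1))E^2$. Therefore
\[
|V-V_0|\le C(\rho_0/r)^{1/2}+\theta_0+o(1).
\]
So there is a constant $M_1\ge2$ such that $|V-V_0|\le\theta$ for $r\ge M_1\rho_0$.

\emph{Step 4: outgoing waves.} By \eqref{eq:Zrho} and \eqref{eq:VD}, there is a good $\rho\in[M_1\rho_0,2M_1\rho_0]$ with
\[
\rho\int|V_r(t,\rho)|^2dt\lesssim\rho_0^2 .
\]
Take $R_*=M_2Z$ with $M_2$ a large constant. We check the second condition in \eqref{eq:hyp}. The bound $|V-V_0|\le1$ means $|V|^2\le2(1+a)$, that is, $1-(1+a)/|V|^2\le\frac12$. This suffices for $r\le R_*$. For $r\ge R_*$, \eqref{eq:Om} gives $|V-V_0|\le\frac1{10}(R_*/r)^{1/4}$, which suffices as well.

Proposition \ref{prop:ext}(i) and $e^\varphi\lesssim(Z/\rho_0)^{3/2}$ now yield
\[
\sup_t\int_{r\ge\rho}|V_r|^2+\sup_R\frac1R\iint_{\rho\le r\le R}|V_r|^2\lesssim(Z/\rho_0)^{3/2}\rho_0^2=Z^{39/20}.
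\]
Adding \eqref{eq:in} and \eqref{eq:Zrho}, and using \eqref{eq:VD} and \eqref{eq:Mor}, we obtain $Z^2\lesssim Z^{39/20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By time reversal it is enough to consider $t\ge0$. Lemma \ref{lem:global} and Proposition \ref{prop:Z} give global existence and \eqref{eq:H2}. We call the pullback of a solution by the corresponding free flow its profile.

Fix $\lambda\ge1$. We know that $d\in L^1(0,\infty)$ and $PE\in L^4_{t,x}$. By \eqref{eq:NF}, \eqref{eq:cube} and Lemma \ref{lem:KG}, the profile of $P_\lambda\widetilde\bE$ converges in $H^1\times L^2$. Choose $t_k\in[k,k+1]$ with $d(t_k)\to0$. By \eqref{eq:z}, the profile of $P_\lambda\bE$ converges along $t_k$. Its time derivative has norm at most $\|n\|_{L^4}\|E\|_{L^4}$, which tends to zero, so it converges as $t\to\infty$. By \eqref{eq:H2}, $(1-P_\lambda)\bE$ is $O(1/\lambda)$ in $H^1\times L^2$, uniformly in time. Hence the profile of $\bE$ converges in $H^1\times L^2$.

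By Proposition \ref{prop:J}, the profile of $(\dv\Psi,X_r)$ converges in $H^{-1}$. The local decay $b_R\to0$, together with \eqref{eq:H2} and the radial Sobolev inequality, gives $\sup_{r\ge1}\Omega\to0$. Therefore
\[
\dv\Psi-n=\vartheta\fe+\frac{\vartheta'}r\int_0^r\fe\,\rho\,d\rho,\qquad
X_r-w=-\vartheta\fp+\vartheta'\int_r^\infty\fp\,d\rho
\]
tend to zero in $L^2$. So the profile of $(n,w)$ converges in $H^{-1}$. Interpolating both convergences with \eqref{eq:H2}, and recalling that $n_t=\dv w$, completes the proof.
\end{proof}

\section*{Appendix: Proof of Theorem \ref{thm:blowup}}

By \eqref{eq:coerc}, $\|E(t)\|$ never equals $\|Q\|$, so $\|E(t)\|>\|Q\|$ throughout the lifespan. Set
\[
\mathcal P=\|E\|_{H^1}^2+\tfrac12\|n\|^2,\qquad\mathcal K=\|E_t\|^2+\tfrac12\|w\|^2,\qquad
\mathcal H(\lambda)=\tfrac12\lambda^2\mathcal P+\tfrac12\lambda^3\int nE^2 .
\]
Thus $\mathcal H(\lambda)$ is the energy of the state $(\lambda E,\lambda n)$ at rest. For $\lambda_0=\|Q\|/\|E\|<1$, \eqref{eq:coerc} gives
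\[
\mathcal H(\lambda_0)\ge\tfrac12\|Q\|^2>H\ge\mathcal H(1).
\]
So the cubic $\mathcal H$ attains its maximum over $\lambda>0$ at some $\lambda_*<1$. The maximum equals $\lambda_*^2\mathcal P/6$ and is at least $\frac12\|Q\|^2$. Hence $\mathcal P>3\|Q\|^2$.

Let $y=\|E\|^2+\frac12\|\psi\|^2$. The equations give
\[
y''=5\mathcal K+\mathcal P-6H\ge5\mathcal K+(3\|Q\|^2-6H),\qquad(y')^2\le4y\mathcal K .
\]
Suppose the solution exists for all $t\ge0$. Then $y'$ is eventually positive, and $yy''\ge\frac54(y')^2$. So $y^{-1/4}$ is positive, concave and eventually strictly decreasing on a half line, which is impossible. The same argument applies for $t\le0$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alinhac} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980).

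\bibitem{CDLZ} Y. Cai, S. Dong, K. Li and J. Zhao, Large data global existence for coupled massive-massless wave-type systems, arXiv:2406.05762.

\bibitem{CN} T. Candy and K. Nakanishi, Scattering for the 4D Zakharov system below the ground state, arXiv:2606.19634.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

\bibitem{Dodson} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, Adv. Math. 285 (2015).

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3d radial focusing cubic NLS, arXiv:1611.04195.

\bibitem{Dong} S. Dong, Asymptotic behavior of the solution to the Klein-Gordon-Zakharov model in dimension two, arXiv:2006.04443.

\bibitem{DGL} S. Dong, Z. Guo and K. Li, Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.

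\bibitem{DongMa} S. Dong and Y. Ma, Global existence and scattering of the Klein-Gordon-Zakharov system in two space dimensions, arXiv:2111.00244.

\bibitem{DuanMa} S. Duan and Y. Ma, Global solutions of wave-Klein-Gordon system in two spatial dimensions with strong couplings in divergence form, arXiv:2010.08951.

\bibitem{GY} B. Guo and G. Yuan, Global smooth solution for the Klein-Gordon-Zakharov equations, J. Math. Phys. 36 (1995).

\bibitem{GNW1} Z. Guo, K. Nakanishi and S. Wang, Small energy scattering for the Klein-Gordon-Zakharov system with radial symmetry, arXiv:1208.1657.

\bibitem{GNW2} Z. Guo, K. Nakanishi and S. Wang, Global dynamics below the ground state energy for the Klein-Gordon-Zakharov system in the 3D radial case, arXiv:1304.3570.

\bibitem{GS} Z. Guo and J. Shen, Scattering below the ground state for the 2D non-linear Schr\"odinger and Klein-Gordon equations revisited, arXiv:1906.01804.

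\bibitem{KSV} R. Killip, B. Stovall and M. Visan, Scattering for the cubic Klein-Gordon equation in two space dimensions, Trans. Amer. Math. Soc. 364 (2012), arXiv:1008.2712.

\bibitem{KTV} R. Killip, T. Tao and M. Visan, The cubic nonlinear Schr\"odinger equation in two dimensions with radial data, J. Eur. Math. Soc. 11 (2009).

\bibitem{Klainerman} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).

\bibitem{KO} K. Konno and H. Oono, New coupled integrable dispersionless equations, J. Phys. Soc. Japan 63 (1994).

\bibitem{PS} L. E. Payne and D. H. Sattinger, Saddle points and instability of nonlinear hyperbolic equations, Israel J. Math. 22 (1975).

\bibitem{PeSa} D. Pelinovsky and A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, arXiv:0809.5052.

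\bibitem{Shatah} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Weinstein} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983).

\end{thebibliography}
}

\end{document}
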